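\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}

\title{The price of partitioning: sharp bounds on the size of piecewise constant decision rules for integer adjustable robust optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
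\maketitle

\begin{abstract}
Two-stage robust problems with integer recourse are commonly approximated in one of two ways. $K$-adaptability prepares $K$ decisions whose regions of validity cover the uncertainty set. Partitioning methods divide this set into convex cells and assign a decision to each cell. Much work has gone into choosing the cells, but it has not been known how many are needed to match $K$ prepared decisions. We answer this question. With one uncertain constraint, counting the objective, $K$ cells suffice. With two, the worst-case number of cells is $\Theta(K^L)$ for every uncertainty set of fixed dimension $L\ge2$. Hence no splitting rule improves on the order of the full hyperplane arrangement. For a budgeted uncertainty set of dimension $2K$ we prove a lower bound of $2^{\Omega(K/\log^2K)}$ cells, against an upper bound of $2^K-1$. The lower bounds need no complexity assumption, hold for all convex partitions, and persist when the optimal value only has to be approximated.
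\end{abstract}

\section{Introduction}

In adjustable robust optimization some decisions are postponed until the uncertain parameters have been observed \citep{BGGN}. If these wait-and-see decisions are continuous, affine decision rules often give a tractable approximation. If they are integer, one has to work with piecewise constant rules. The computational effort then depends on the number of pieces, since each piece brings its own copy of the recourse variables.

The literature offers three main ways to construct such rules. The first describes each binary decision by the sign of a piecewise linear function \citep{BG}. The second is $K$-adaptability \citep{BC,HKW,SGW}. Here $K$ recourse decisions, called policies, are prepared in advance, and the best feasible one is used once the parameters are known. The third partitions the uncertainty set into convex cells and solves a static robust problem with one recourse decision per cell. The partition may be fixed beforehand \citep{VKR}, refined by separating critical scenarios \citep{PdH,BD}, or optimized and learned \citep{RWH}. \citet{RP} extract the critical scenarios of integer problems from the branch-and-bound tree, and so obtain a general-purpose guide for splitting.

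Behind the search for better splitting rules lies a basic question: if a few policies solve the problem, is there a small partition that solves it too? Under objective uncertainty there is \citep{HKW}. Under constraint uncertainty, \citet{KMM} give an example with two policies that admits no convex partition into two cells, and \citet{RWH} observe that $K$ policies may have to be refined into $K'\ge K$ polyhedral regions. We know of no stronger separation. The exponential lower bounds of \citet{HKW} and \citet{EG}, and the upper bounds of \citet{Kurtz}, measure a finitely adaptable rule against the fully adjustable optimum. They do not compare the two approaches with each other.

We determine how large $K'$ can be. Let $L$ be the dimension of the uncertainty set, and let $m$ be the number of constraints, including the objective, that involve both the uncertain parameters and the recourse decisions. Our contributions are the following.
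\begin{itemize}
\item For $m=2$ and \emph{every} convex uncertainty set of dimension $L\ge2$, we construct problems that are solved exactly by $K$ policies, while every convex partition within a factor $\rho$ of the optimum has at least $(K/(C\rho^4L^4))^L$ cells (Theorem~\ref{thm:fixed}). Here $C$ is an absolute constant. The exponent $L$ is optimal.
\item We give an explicit problem with $m=2$ and a budgeted uncertainty set that is solved by $K$ policies and requires $2^{\Omega(K/\log^2K)}$ cells (Theorem~\ref{thm:high}). Together with simple upper bounds, the two theorems determine the logarithm of the worst-case number of cells for all $K$ and $L$, up to a polylogarithmic factor (Corollary~\ref{cor:tight}).
\item We show that the gap is present under right-hand side uncertainty, for continuous recourse with polynomial rules on the cells, and for the piecewise linear rules of \citet{BG}. It also appears in route planning as soon as one uncertain resource limit is added. For $m=1$ there is no gap.
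\end{itemize}
The lower bounds concern the existence of a good partition. They therefore apply to every method for selecting critical scenarios or cutting hyperplanes, whatever its running time.

Geometrically, we bound the cost of refining a convex cover into a convex partition. A classical relative is the quadratic bound of \citet{Cha} for decomposing a nonconvex polyhedron in $\R^3$. Our first proof counts how often a point is covered, and the cover itself comes from random translates, in the manner of \citet{Rog}. Our second proof borrows from communication complexity. The conditional information and Hellinger distance method is due to \citet{BJKS}, and comparing inputs that have one valid answer with inputs that have several goes back to \citet{Raz}; see also \citet{GP}. What is new there is that the Brunn--Minkowski inequality can replace the rectangle property of protocols, provided the input distribution is built from a chain of overlapping boxes.

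Section~\ref{sec:model} sets up the comparison and gives the upper bounds. Sections~\ref{sec:fixed} and~\ref{sec:high} prove the two lower bounds. Section~\ref{sec:appl} treats route planning and other variants, and Section~\ref{sec:summary} concludes.

\section{Splitting and $K$-adaptability for mixed-integer adjustable problems}\label{sec:model}

Our starting point is the two-stage problem
\begin{align}
\bar t:=\min_{t,\,x,\,y(\cdot)}\ & t \tag{ARO}\label{ARO}\\
\text{s.t. }\ & t\ge c(z)^\top x+q(z)^\top y(z) && \forall z\in Z,\nonumber\\
& a_i(z)^\top x+w_i(z)^\top y(z)\ge b_i(z) && \forall z\in Z,\ \forall i\in\mathcal I,\nonumber\\
& x\in X,\quad y(z)\in Y && \forall z\in Z.\nonumber
\end{align}
The sets $X$ and $Y$ contain the integrality restrictions and any constraints on $x$ or $y$ alone.

\begin{assumption}
All coefficients are affine in $z$, and $Z\subset\R^L$ is a convex body, that is, a compact convex set with nonempty interior.
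\end{assumption}

A constraint of (\ref{ARO}) is \emph{coupling} if it involves both $y$ and $z$. We write $m$ for the number of coupling constraints, including the one that bounds $t$. Objective uncertainty thus gives $m=1$. The \emph{region} $\Omega(t,x,y)$ is the set of $z\in Z$ at which $(t,x,y)$ satisfies all constraints. It is closed and convex.

A \emph{convex partition} of $Z$ is a finite family of convex bodies $Z_1,\dots,Z_N$, the \emph{cells}, with disjoint interiors and union $Z$. Requiring convex bodies loses nothing, because one can take closures and discard cells without interior. Two cells meet in a set of measure zero. The partition \emph{attains} $t$ if there are $x\in X$ and $y^1,\dots,y^N\in Y$ with $Z_s\subseteq\Omega(t,x,y^s)$ for all $s$. This says that $t$ is feasible in the static problem that partitioning methods solve in each round.

\begin{definition}
For a target value $t$, we define
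\begin{enumerate}
\item[(i)] $K^*(t)$ as the least $K$ for which some $x\in X$ and $y^1,\dots,y^K\in Y$ satisfy $\bigcup_k\Omega(t,x,y^k)=Z$;
\item[(ii)] $N^*(t)$ as the least number of cells in a convex partition that attains $t$;
\item[(iii)] $S^*(t)$ as the least number of cells in such a partition that arises from $Z$ by repeatedly splitting one cell with a hyperplane.
\end{enumerate}
\end{definition}

Clearly $K^*(t)\le N^*(t)\le S^*(t)$. We prove upper bounds for the largest of these quantities and lower bounds for the middle one.

\begin{proposition}\label{prop:upper}
Let $m\ge1$ and $K=K^*(t)<\infty$. Then
\[
S^*(t)\le\min\Big\{\sum_{i=0}^{K-1}m^i,\ \sum_{i=0}^{L}\binom{mK}{i}\Big\}.
\]
If $m=1$, then $K^*(t)=N^*(t)=S^*(t)\le L+1$.
\end{proposition}

\begin{proof}
Take $K$ regions $\Omega_1,\dots,\Omega_K$ that cover $Z$, with a common $x$. They are nonempty, so the constraints without $z$ hold. They cover $Z$, so the constraints without $y$ hold on all of $Z$. Hence each $\Omega_k$ is the intersection of $Z$ with at most $m$ closed half-spaces.

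Splitting along all bounding hyperplanes gives at most $\sum_{i\le L}\binom{mK}{i}$ cells. Each cell lies in every region that contains one of its interior points. This proves the second bound.

For the first bound, cut off one after another the parts of $Z$ that violate the inequalities of $\Omega_1$. What remains, if anything, lies in $\Omega_1$. Each of the at most $m$ removed parts has its interior outside $\Omega_1$, and is therefore covered by the closed set $\Omega_2\cup\dots\cup\Omega_K$. Induction on $K$ gives the bound.

For $m=1$ this bound equals $K$. Moreover, the sets $Z\setminus\Omega_k$ are then convex and have no common point, so $K\le L+1$ by Helly's theorem and the minimality of $K$.
\end{proof}

The bound $K\le L+1$ is known from \citet{HKW}. Our lower bounds use about the simplest problem with $m=2$. There are $K$ options, and option $k$ costs $f_k(z)=\max\{\ell_k(z),\ell'_k(z)\}$, where $\ell_k$ and $\ell_k'$ are affine. One option is selected after $z$ is observed:
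\begin{align}
\min_{t,\,y(\cdot)}\ & t\tag{SP}\label{SP}\\
\text{s.t. }\ & t\ge\sum_k\ell_k(z)y_k(z),\qquad t\ge\sum_k\ell'_k(z)y_k(z)&&\forall z\in Z,\nonumber\\
&\sum_ky_k(z)=1,\qquad y(z)\in\{0,1\}^K&&\forall z\in Z.\nonumber
\end{align}
Here $\bar t=\max_{z\in Z}\min_kf_k(z)$ and $K^*(\bar t)\le K$. A partition attains $t$ exactly when each cell is contained in one of the sets $\{f_k\le t\}$.

\begin{example}
The following cover is that of \citet{KMM}. Let $Z=\{z\in\R^2:|z_1|+|z_2|\le2\}$ and $f_k(z)=|z_k|$ for $k=1,2$, so that $\bar t=1$. In a partition with two cells, one cell would contain all points of $Z$ with $|z_2|>1$ and the other all points with $|z_1|>1$. By convexity, both would have the origin in their interior. Hence $K^*(1)=2$ and $N^*(1)=3$. Regions may cross each other, but cells may not.
\end{example}

\section{A lower bound for every uncertainty set}\label{sec:fixed}

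We cover $Z$ by periodic families of thin slabs, which we call stripes. A large convex cell meets almost every stripe in the average proportion, but it lies entirely within one of them. Its points are therefore covered more often than average. This cannot hold for all cells of a partition, so a sizeable part of $Z$ must be filled by small cells. Section~\ref{sec:count} makes this precise, and Section~\ref{sec:cover} constructs the stripes.

Throughout this section $L\ge2$. For a convex body $Q\subset\R^L$, let $\mu_Q$ be the uniform distribution on $Q$ and $\Sigma_Q$ its covariance matrix. Put
\[
\sigma_Q(a)=(a^\top\Sigma_Qa)^{1/2},\qquad w_Q(a)=\max_{z\in Q}a^\top z-\min_{z\in Q}a^\top z .
\]
We use three known facts.
\begin{enumerate}
\item[(F1)] If $z\sim\mu_Q$ and $a\ne0$, then $a^\top z$ has a log-concave density, which is bounded by $1/\sigma_Q(a)$ \citep[Section 5]{LV}.
\item[(F2)] $\vol(Q)\le(2\pi e)^{L/2}(\det\Sigma_Q)^{1/2}$. This holds because the Gaussian distribution maximizes entropy for a given covariance \citep[Chapter 8]{CT}.
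\item[(F3)] Every convex body in $\R^L$ has an invertible linear image $Q$ with $\E\,w_Q(g)\le C_0L\ln L\cdot\vol(Q)^{1/L}$, where $g$ is standard Gaussian and $C_0$ is an absolute constant. This is the reverse Urysohn inequality of Figiel, Tomczak-Jaegermann and Pisier \citep[Chapter 6]{AGM}, applied to $Q-Q$, together with the Rogers--Shephard bound $\vol(Q-Q)\le4^L\vol(Q)$.
\end{enumerate}

\subsection{Counting how often a point is covered}\label{sec:count}

For $a\in\R^L$, $\theta\in\R$ and $0<\eta<1/2$, define the \emph{stripe}
\[
B(a,\theta,\eta)=\{z\in\R^L:\dist(a^\top z-\theta,\ZZ)\le\eta\}.
\]

\begin{lemma}\label{lem:stripe}
If $a\ne0$ and $0<p<1$, then $\mu_Q(B(a,\theta,p/2))\ge p\,(1-1/\sigma_Q(a))$ for every convex body $Q$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the density of $a^\top z$. By (F1), it is nondecreasing up to a maximizer $s_0$ and nonincreasing afterwards. Fix $s\in\R$ and let $k$ range over $\ZZ$. If $s+k\le s_0$, then $\varphi(s+k)$ is at least the integral of $\varphi$ over $[s+k-1,s+k]$. Otherwise it is at least the integral over $[s+k,s+k+1]$. These intervals cover $\R$ except for one interval of length one. Hence $\sum_k\varphi(s+k)\ge1-\max\varphi\ge1-1/\sigma_Q(a)$. Now integrate over $s\in[\theta-p/2,\theta+p/2]$.
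\end{proof}

\begin{proposition}\label{prop:count}
Let $M\ge16L$ be an integer, $p=1/(16L)$ and $\lambda=pM$. Let $B_j=B(a_j,\theta_j,p/2)$ for $j=1,\dots,M$. Suppose that
\begin{enumerate}
\item[(i)] $\det\big(\sum_{j\in J}a_ja_j^\top\big)\ge(L/4)^LM^{-4}$ for every set $J$ of $4L$ indices;
\item[(ii)] $\sum_{j=1}^M\mu_Z(B_j)\le\lambda+1/4$.
\end{enumerate}
Then every convex partition of $Z$ in which each cell lies in some $B_j$ has at least
\[
\frac{\vol(Z)}{M^3}\Big(\frac{L^{3/2}}{5M}\Big)^L
\]
cells.
\end{proposition}

\begin{proof}
Call an index $j$ \emph{narrow} for a cell $Q$ if $\sigma_Q(a_j)<4\lambda$. Call $Q$ \emph{small} if it has at least $4L$ narrow indices, and \emph{large} otherwise.

Suppose that $Q$ is small. Let $J$ consist of $4L$ narrow indices, and put $G=\sum_{j\in J}a_ja_j^\top$. The arithmetic--geometric mean inequality for the eigenvalues of $\Sigma_QG$ gives
\[
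L(\det\Sigma_Q\det G)^{1/L}\le\tr(\Sigma_QG)=\sum_{j\in J}\sigma_Q(a_j)^2\le64L\lambda^2 .
\]
By (i), $(\det\Sigma_Q)^{1/2}\le M^2(16\lambda/\sqrt L)^L$. Since $16\lambda=M/L$ and $\sqrt{2\pi e}<5$, fact (F2) yields
\begin{equation}\label{eq:small}
\vol(Q)\le M^2\,(5M/L^{3/2})^L .
\end{equation}

Suppose that $Q$ is large, with $Q\subseteq B_{j_0}$. At least $M-4L$ indices differ from $j_0$ and are not narrow. Applying Lemma~\ref{lem:stripe} to these indices, we get
\[
\sum_{j=1}^M\mu_Q(B_j)\ge1+(M-4L)\,p\Big(1-\frac1{4\lambda}\Big)=1+\Big(\lambda-\frac14\Big)\Big(1-\frac1{4\lambda}\Big)\ge\lambda+\frac12 .
\]

Because the cells form a partition, $\mu_Z=\sum_Q\mu_Z(Q)\,\mu_Q$. Let $\beta$ be the total $\mu_Z$-measure of the small cells. Then (ii) implies $(1-\beta)(\lambda+1/2)\le\lambda+1/4$, and thus $\beta\ge1/(4\lambda+2)\ge1/M$. The claim follows from (\ref{eq:small}).
\end{proof}

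\subsection{A cover by thin stripes}\label{sec:cover}

We now need stripes that satisfy (i) and (ii), and that still cover the space after being made $\rho$ times thinner. We choose the normals from a lattice. This makes the cover periodic, so that the number of stripes does not depend on the size of $Z$.

\begin{lemma}\label{lem:cover}
Let $\rho\ge1$ and $\delta=1/(32\rho L)$, and let $M\ge3$ be the smallest integer with $M/\ln M\ge224\rho L^2$. Put $W=\E\,w_Z(g)$. There are $a_j\in\R^L$ and $\theta_j\in(0,1)$, $j=1,\dots,M$, that satisfy conditions (i) and (ii) of Proposition~\ref{prop:count}, as well as
\begin{enumerate}
\item[(iii)] $\sum_jw_Z(a_j)\le5MW$;
\item[(iv)] the stripes $B(a_j,\theta_j,\delta)$ cover $\R^L$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: Gaussian normals.} Let $g_1,\dots,g_M$ be independent standard Gaussian vectors. For a set $J$ of $4L$ indices, let $\Gamma_J$ be the $4L\times L$ matrix with rows $g_j^\top$, $j\in J$. The squared distance from a column of $\Gamma_J$ to the span of $i\le L-1$ other columns is independent of those columns. It is chi-square distributed with $4L-i\ge3L+1$ degrees of freedom, so its moment of order $-L$ equals
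\[
\prod_{k=1}^L(4L-i-2k)^{-1}\le L^{-L}.
\]
By Gram--Schmidt, $\det(\Gamma_J^\top\Gamma_J)$ is a product of $L$ independent variables of this kind. Hence $\E\det(\Gamma_J^\top\Gamma_J)^{-L}\le L^{-L^2}$. Let $d_{J,i}$ be the distance from column $i$ to the span of all other columns. By Markov's inequality, each of the $L+1$ inequalities
\begin{equation}\label{eq:gauss}
\det(\Gamma_J^\top\Gamma_J)\ge L^LM^{-4},\qquad d_{J,i}^2\ge LM^{-4}\quad(i=1,\dots,L)
\end{equation}
fails with probability at most $M^{-4L}$. Summed over all $J$, the failure probability is at most $(L+1)/(4L)!<1/4$. Again by Markov's inequality, each of the bounds
\[
\sum_j\|g_j\|_1\le4ML,\qquad\sum_jw_Z(g_j)\le4MW
\]
fails with probability at most $1/4$. We fix an outcome for which none of these inequalities fails.

\emph{Step 2: rounding.} Let $a_j$ be a nearest point to $g_j$ in $M^{-3}\ZZ^L$, and let $A_J$ be the rounded version of $\Gamma_J$. By (\ref{eq:gauss}), every $u\in\R^L$ satisfies
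\[
\|\Gamma_Ju\|_2\ge\max_i|u_i|\,d_{J,i}\ge M^{-2}\|u\|_2 .
\]
The Frobenius norm of $A_J-\Gamma_J$ is at most $LM^{-3}\le M^{-2}/2$. It follows that $\|A_Ju\|_2\ge\|\Gamma_Ju\|_2/2$, so $A_J^\top A_J\succeq\Gamma_J^\top\Gamma_J/4$. This proves (i).

The function $w_Z$ is subadditive, and $w_Z(v)\le\diam(Z)\|v\|_2$. Also $W\ge\sqrt{2/\pi}\,\diam(Z)$. Since $\|a_j-g_j\|_2\le1/2$, we obtain $w_Z(a_j)\le w_Z(g_j)+W$, which proves (iii). Moreover, $\|a_j\|_1\le5ML$ for all $j$.

\emph{Step 3: phases.} Draw the $\theta_j$ independently and uniformly from $(0,1)$. A fixed point lies in $B(a_j,\theta_j,\eta)$ with probability $2\eta$. The sum in (ii) therefore has mean $\lambda$. By Markov's inequality, (ii) holds with probability at least $1/(4\lambda+1)\ge1/M$.

All stripes are invariant under translation by $M^3\ZZ^L$. Modulo these translations, the grid $M^{-3}\ZZ^L$ has $M^{6L}$ points. A given grid point is missed by all stripes $B(a_j,\theta_j,\delta/2)$ with probability
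\[
(1-\delta)^M\le e^{-\delta M}\le M^{-7L}.
\]
So some grid point is missed with probability at most $M^{-L}<1/M$. Hence there are phases for which (ii) holds and no grid point is missed. Moving any $z\in\R^L$ to a nearest grid point changes $a_j^\top z$ by at most $5ML/(2M^3)\le\delta/2$. This proves (iv).
\end{proof}

We can now state and prove the first main result.

\begin{theorem}\label{thm:fixed}
There is an absolute constant $C$ with the following property. For every convex body $Z\subset\R^L$ with $L\ge2$, every integer $K\ge1$ and every $\rho\ge1$, there is an instance of (\ref{SP}) on $Z$ with at most $K$ options such that $\bar t>0$ and
\[
N^*(\rho\,\bar t\,)\ \ge\ \Big(\frac{K}{C\rho^4L^4}\Big)^L .
\]
\end{theorem}

\begin{proof}
Take $\delta$ and $M$ from Lemma~\ref{lem:cover}, and note that $M=O(\rho L^2\ln(2\rho)\ln(2L))$. If $K<4M$, then the claimed bound is at most one for large $C$, and a single option of cost one will do. Assume therefore that $K\ge4M$.

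The statement is invariant under invertible linear changes of $z$. We may thus assume that $Z$ satisfies the inequality in (F3), and we may rescale $Z$ so that $W=K/(10M)$. Then
\begin{equation}\label{eq:volZ}
\vol(Z)^{1/L}\ge\frac{K}{10\,C_0ML\ln L}.
\end{equation}

Choose $a_j$ and $\theta_j$ by Lemma~\ref{lem:cover}. For $k\in\ZZ$ put
\[
f_{jk}(z)=|a_j^\top z-\theta_j-k|,
\]
and include the option $(j,k)$ whenever $f_{jk}\le\delta$ somewhere on $Z$. By (iii), the number of options is at most
\[
\sum_j\big(w_Z(a_j)+2\big)\le K/2+2M\le K .
\]
By (iv), $\bar t\le\delta$. No $f_{jk}$ vanishes identically, and finitely many hyperplanes do not cover $Z$, so $\bar t>0$.

Since $\rho\bar t\le\rho\delta=p/2$, every cell of a partition that attains $\rho\bar t$ lies in one of the stripes $B_j$. Proposition~\ref{prop:count} and (\ref{eq:volZ}) give
\[
N^*(\rho\bar t\,)\ge\Big(\frac{K\sqrt L}{50\,C_0M^{2+3/L}\ln L}\Big)^L .
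\]
Finally, $(L^2\ln(2L))^{3/L}$ is bounded and $3/L\le3/2$. Therefore
\[
\frac{M^{2+3/L}\ln L}{\sqrt L}=O\big((\rho\ln(2\rho))^{7/2}L^{7/2}\ln^3(2L)\big)=O(\rho^4L^4).\qedhere
\]
\end{proof}

\begin{remark}
Take $K=\lceil2C\rho^4L^4\rceil$. Then on any uncertainty set, a box for instance, there is a problem that is solved by polynomially many policies but needs $2^L$ cells for a $\rho$-approximation.
\end{remark}

\section{A nearly optimal lower bound in high dimension}\label{sec:high}

In terms of $K$ alone, Theorem~\ref{thm:fixed} gives $2^{\Omega(K^{1/4})}$ cells, while Proposition~\ref{prop:upper} allows $2^K-1$. A different argument nearly closes this gap. For $n\ge2$, consider (\ref{SP}) with $n$ options and the budgeted uncertainty set of \citet{BS}:
\begin{equation}\label{eq:budget}
Z=\{z\in[-1,1]^{2n}:\|z\|_1\le n-\tfrac14\},\qquad f_j(z)=|z_{2j-1}|+z_{2j}-1 .
\end{equation}
Every $z\in Z$ has an index $j$ with $|z_{2j-1}|+|z_{2j}|\le1-1/(4n)$, so $\bar t\le-1/(4n)$. The scenario with $z_{2j-1}=0$ and $z_{2j}=1-1/(4n)$ for all $j$ shows that $\bar t=-1/(4n)$. We read $-f_j$ as a profit. A partition that attains $\bar t/\rho$ then guarantees a fraction $1/\rho$ of the optimal profit.

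\subsection{Random scenarios}

We pass to the affine coordinates $\zeta_j=(u_j,v_j)$, where
\[
u_j=1-z_{2j}-z_{2j-1},\qquad v_j=1-z_{2j}+z_{2j-1},
\]
and call $\zeta_j$ the $j$-th \emph{block}. The profit of option $j$ is $\min\{u_j,v_j\}$. If $\zeta_j\in[0,1]^2$, then $|z_{2j-1}|+|z_{2j}|=1-\min\{u_j,v_j\}$. Consequently,
\begin{equation}\label{eq:inZ}
\text{$Z$ contains every $\zeta\in[0,1]^{2n}$ that has a block with $\min\{u_j,v_j\}\ge1/4$.}
\end{equation}

Fix $\rho\ge1$, and put $r=\lceil\log_2(4\rho n)\rceil$ and $\varepsilon=2^{-r}$. For $k=0,\dots,r$, define the rectangles
\[
R_k=[0,2^k\varepsilon]\times[0,\varepsilon],\qquad R_{-k}=[0,\varepsilon]\times[0,2^k\varepsilon].
\]
They form two thin arms along the axes that meet in the square $R_0$. For $\tau\in\mathcal T=\{\frac12,\frac12+\varepsilon,\dots,1-\varepsilon\}$, define the squares
\[
H_\tau=(\tau,0)+R_0,\qquad V_\tau=(0,\tau)+R_0,\qquad T_\tau=(\tau/2,\tau/2)+R_0=\tfrac12(H_\tau+V_\tau).
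\]
The squares $H_\tau$ tile the outer half of $R_r$, and the squares $V_\tau$ tile the outer half of $R_{-r}$. The profit is less than $\varepsilon$ almost everywhere on the arms, and it is at least $1/4$ on $T_\tau$.

\begin{definition}
An \emph{idle} block is generated by drawing $k$ uniformly from $\{\pm1,\dots,\pm r\}$ and then a uniform point of $R_k$. An \emph{active} block is generated by drawing $\tau$ uniformly from $\mathcal T$ and then a uniform point of $T_\tau$. We call $k$ or $\tau$ the \emph{seed} of the block.
\end{definition}

Now fix a convex partition $Z_1,\dots,Z_N$ that attains $\bar t/\rho$. Since $\varepsilon\le1/(4\rho n)$, each cell has a \emph{label} $j$ such that $\min\{u_j,v_j\}\ge\varepsilon$ throughout the cell.

Draw a scenario with independent blocks, each idle or active, and at least one of them active. By (\ref{eq:inZ}) it lies in $Z$. Almost surely it belongs to exactly one cell, whose index we denote by $\Pi$, and the label of this cell is an active block. For $i\ne j$, let $\alpha_{ij}$ be the probability that the label is $i$ when exactly the blocks $i$ and $j$ are active. Then
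\begin{equation}\label{eq:sym}
\alpha_{ij}+\alpha_{ji}=1 .
\end{equation}

\subsection{Information revealed by a cell}

We write $I(\cdot\,;\cdot)$ for mutual information and $\KL$ for relative entropy, both with natural logarithms \citep{CT}. The Hellinger distance $h$ between distributions on $\{1,\dots,N\}$ is defined by
\[
h^2(P,P')=1-\sum_s\sqrt{P(s)P'(s)} .
\]
It is a metric, and Jensen's inequality gives $h^2(P,P')\le\frac12\KL(P\|P')$.

The next proposition says that if the cell reveals little about an idle block, then activating that block rarely changes the label.

\begin{proposition}\label{prop:info}
Let block $i$ be active and all other blocks idle, and let $D$ be the vector of all seeds. Then for every $j\ne i$,
\[
1-\alpha_{ij}\le8r(r+1)\,I(\zeta_j;\Pi\mid D).
\]
\end{proposition}

\begin{proof}
Fix all seeds except that of block $j$. The blocks other than $j$ are then jointly uniform on a box $Q\subset\R^{2n-2}$. For a rectangle $R\subseteq[0,1]^2$, we have $R\times Q\subseteq Z$ by (\ref{eq:inZ}), where the first factor refers to block $j$. Hence
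\[
P_R(s)=\frac{\vol(Z_s\cap(R\times Q))}{\vol(R\times Q)}
\]
is the distribution of $\Pi$ when $\zeta_j$ is uniform on $R$. Let $I_k$ be the mutual information between $\zeta_j$ and $\Pi$ when $\zeta_j$ is uniform on $R_k$, and put
\[
\bar I=\frac1{2r}\sum_{k=1}^r(I_k+I_{-k}).
\]
The expectation of $\bar I$ over the fixed seeds is $I(\zeta_j;\Pi\mid D)$.

\emph{Step 1: the two arms induce similar distributions.} Suppose that $R_k$ is divided into rectangles $R^1,R^2,\dots$ with relative areas $\omega_1,\omega_2,\dots$. The index of the rectangle containing $\zeta_j$ is a function of $\zeta_j$. By the data processing inequality,
\[
\sum_l\omega_l\KL(P_{R^l}\|P_{R_k})\le I_k .
\]
For $k\ge1$, the rectangle $R_{k-1}$ is one half of $R_k$. The squares $H_\tau$ tile one half of $R_r$. Using $h^2\le\frac12\KL$, we obtain
\[
h^2(P_{R_{k-1}},P_{R_k})\le I_k\quad(k=1,\dots,r),\qquad\E_\tau\,h^2(P_{H_\tau},P_{R_r})\le I_r ,
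\]
where $\tau$ is uniform on $\mathcal T$. The same bounds hold on the other arm. The chain
\[
H_\tau,\ R_r,\ \dots,\ R_1,\ R_0,\ R_{-1},\ \dots,\ R_{-r},\ V_\tau
\]
has $2r+2$ links. The triangle and Cauchy--Schwarz inequalities therefore give
\begin{equation}\label{eq:chain}
\E_\tau\,h^2(P_{H_\tau},P_{V_\tau})\le(2r+2)\big(I_r+I_{-r}+2r\bar I\big)\le8r(r+1)\,\bar I .
\end{equation}

\emph{Step 2: convex cells fill the space between the arms.} Let $Z_s$ be a cell that meets both $H_\tau\times Q$ and $V_\tau\times Q$. By convexity,
\[
Z_s\cap(T_\tau\times Q)\ \supseteq\ \tfrac12\big(Z_s\cap(H_\tau\times Q)\big)+\tfrac12\big(Z_s\cap(V_\tau\times Q)\big).
\]
The three boxes have equal volume. The Brunn--Minkowski inequality, in the form $\vol(\frac12A+\frac12A')\ge\sqrt{\vol(A)\vol(A')}$, thus yields
\[
P_{T_\tau}(s)\ge\sqrt{P_{H_\tau}(s)P_{V_\tau}(s)} .
\]
For all other cells this inequality is trivial.

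Almost everywhere on $H_\tau\times Q$, every block except $i$ has profit less than $\varepsilon$. So $P_{H_\tau}(s)=0$ unless $Z_s$ has label $i$. Summing over the cells with label $i$, we find
\[
\sum_{s:\ Z_s\text{ has label }i}P_{T_\tau}(s)\ \ge\ 1-h^2(P_{H_\tau},P_{V_\tau}).
\]
The average of the left-hand side over $\tau$ and the fixed seeds is $\alpha_{ij}$. Together with (\ref{eq:chain}), this proves the claim.
\end{proof}

The second main result follows by summing over the blocks.

\begin{theorem}\label{thm:high}
Let $n\ge2$, $\rho\ge1$ and $r=\lceil\log_2(4\rho n)\rceil$. The instance (\ref{eq:budget}) is solved exactly by $n$ policies, whereas
\[
N^*(\bar t/\rho)\ \ge\ \exp\Big(\frac{n-1}{16\,r(r+1)}\Big).
\]
In particular, $2^{\Omega(n/\log^2n)}$ cells are needed whenever $\rho$ is polynomial in $n$.
\end{theorem}

\begin{proof}
Take a partition with $N$ cells that attains $\bar t/\rho$. By (\ref{eq:sym}), there is an index $i$ with $\sum_{j\ne i}(1-\alpha_{ij})\ge(n-1)/2$. Let block $i$ be active and the others idle. The blocks are independent given $D$, so the chain rule for mutual information gives
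\[
\sum_{j\ne i}I(\zeta_j;\Pi\mid D)\le I(\zeta;\Pi\mid D)\le\ln N .
\]
By Proposition~\ref{prop:info}, $(n-1)/2\le8r(r+1)\ln N$.
\end{proof}

Let $\Phi(K,L)$ be the largest value of $N^*(t)$ over all instances of (\ref{ARO}) with $m\le2$ and dimension at most $L$, and all targets with $K^*(t)\le K$.

\begin{corollary}\label{cor:tight}
\begin{enumerate}
\item[(a)] For fixed $L\ge2$, we have $\Phi(K,L)=\Theta(K^L)$.
\item[(b)] If $K\to\infty$ and $2\le L\le K^{o(1)}$, then $\ln\Phi(K,L)=(1+o(1))L\ln K$.
\item[(c)] There is an absolute constant $c>0$ such that, whenever $\kappa=\min\{K,L\}\ge4$,
\[
\frac{c\,\kappa}{\ln^2\kappa}\ \le\ \ln\Phi(K,L)\ \le\ \min\{K\ln2,\ L\ln(2K+1)\}.
\]
\end{enumerate}
The same statements hold with $S^*$ in place of $N^*$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:upper} gives $S^*(t)\le\min\{2^K-1,(2K+1)^L\}$. The lower bounds in (a) and (b) follow from Theorem~\ref{thm:fixed} with $\rho=1$. The lower bound in (c) follows from Theorem~\ref{thm:high} with $\rho=1$ and $n=\lfloor\kappa/2\rfloor$.
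\end{proof}

Since Proposition~\ref{prop:upper} covers all $m$, part (a) remains true for any fixed bound $m\ge2$ on the number of coupling constraints.

\begin{remark}[Auxiliary variables]\label{rem:lift}
The set (\ref{eq:budget}) has exponentially many facets, and it is usually described with auxiliary variables $\xi_l\ge|z_l|$. If the cells may depend on $\xi$, then $n$ cells suffice, because the half-spaces $\xi_{2j-1}+\xi_{2j}\le1-1/(4n)$ cover the lifted set. The projections of these cells overlap, so they do not partition $Z$. Thus the space in which one splits can matter exponentially. Theorem~\ref{thm:fixed} does not rely on a large number of facets, as it includes boxes and simplices.
\end{remark}

\section{Route planning and other variants}\label{sec:appl}

In this section we take an instance from Theorem~\ref{thm:fixed} or~\ref{thm:high} and a target $t\ge\bar t$. The symbol $N^*(t)$ always refers to this instance of (\ref{SP}).

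\subsection{Route planning with a resource limit}

The route planning benchmark of \citet{HKW}, \citet{PdH} and \citet{RP} asks for a shortest path under uncertain arc lengths. It has $m=1$. By Proposition~\ref{prop:upper}, $L+1$ well-chosen cells attain its optimal value.

Now add one uncertain resource limit, such as the charge of a battery. Join the start and end node by one arc for each option. Let arc $k$ have length $U+\ell_k(z)$ and consumption $U+\ell'_k(z)$, where the constant $U$ makes all these values positive on $Z$. Set the limit to $U+\bar t$. Then the $K$ routes guarantee length $U+\bar t$. If route $k$ is feasible and has length at most $U+t$ throughout a cell, then $f_k\le t$ on that cell. A partition that attains $U+t$ therefore has at least $N^*(t)$ cells. So the performance of splitting on the plain benchmark need not carry over to problems with even one more uncertain constraint.

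\begin{remark}[Ex post correction]
\citet{RP} improve the value of a partition by using, in each scenario, the best of all stored routes. This turns the partition into a cover. Our bounds concern the value of the static problem before this correction. They show that allowing the regions to overlap can be worth exponentially many cells. They do not show that a splitting method will find the right routes quickly.
\end{remark}

\subsection{Other problem classes and decision rules}

\begin{corollary}\label{cor:variants}
\begin{enumerate}
\item[(a)] Theorems~\ref{thm:fixed} and~\ref{thm:high} hold for problems in which only the right-hand sides are uncertain. These have $O(\rho L^2\ln(2\rho L))$ and $2n$ coupling constraints, respectively.
\item[(b)] Consider the system with continuous recourse
\[
y(z)\ge0,\quad\sum_ky_k(z)=1,\quad y_k(z)(\ell_k(z)-t)\le0,\quad y_k(z)(\ell'_k(z)-t)\le0\qquad\forall k,\ \forall z\in Z .
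\]
It is solved by $K$ constant policies. Every feasible rule that is polynomial on each cell of a convex partition uses at least $N^*(t)$ cells.
\item[(c)] Consider a rule of the type of \citet{BG}, in which $y_k(z)=1$ if $\max_{l\le P}\phi_{kl}(z)\le\max_{l\le P}\psi_{kl}(z)$ and $y_k(z)=0$ otherwise, with $\phi_{kl}$ and $\psi_{kl}$ affine. If it satisfies the constraints of (\ref{SP}) with value $t$ for almost every $z\in Z$, then $P\ge N^*(t)/K$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) For Theorem~\ref{thm:fixed}, put $U=\max_j\max_{z\in Z}|a_j^\top z|$ and replace the two coupling constraints by
\[
t+U\Big(1-\sum_ky_{jk}\Big)\ge\pm\Big(a_j^\top z-\sum_k(\theta_j+k)y_{jk}\Big),\qquad j=1,\dots,M .
\]
If option $(j,k)$ is selected, the two constraints with index $j$ state that $t\ge f_{jk}(z)$. Then $t\ge0$, and the others are redundant. For Theorem~\ref{thm:high}, use $t+3(1-y_j)\ge\pm z_{2j-1}+z_{2j}-1$ for $j=1,\dots,n$. The constraints of the unselected options are redundant because $-2\le f_j\le1$ on $Z$. In both cases the regions are unchanged.

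(b) The unit vectors are $K$ policies that solve the system. On each cell, some $y_k$ is a nonzero polynomial, and so it is positive on a dense subset of the cell. Hence $f_k\le t$ on the whole cell.

(c) For each $k$, delete repetitions among the functions $\psi_{kl}$. Let $Z_{kl}$ be the set of $z\in Z$ at which $\psi_{kl}(z)$ is at least as large as all $\phi_{kl'}(z)$ and $\psi_{kl'}(z)$. These sets are closed and convex, and $\{y_k=1\}=\bigcup_lZ_{kl}$. For equal $k$ their interiors are disjoint, because distinct affine functions do not agree on an open set. For different $k$ their interiors are disjoint, because $\sum_ky_k=1$ almost everywhere. The sets $Z_{kl}$ with nonempty interior cover almost all of $Z$, and hence all of it. On each of them $f_k\le t$ by continuity. They form a convex partition with at most $KP$ cells that attains $t$.
\end{proof}

\section{Summary}\label{sec:summary}

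We have determined how many convex cells are needed to match $K$ prepared policies in two-stage robust optimization. With one coupling constraint, nothing is lost by partitioning. With two, the worst case is $\Theta(K^L)$ cells in every fixed dimension $L\ge2$, and between $2^{\Omega(K/\log^2K)}$ and $2^K-1$ cells in high dimension. The cause is the requirement that convex cells do not overlap, so no improvement in scenario detection can remove the gap.

The results are asymptotic, and we have not optimized the constants. We do not know whether the factor $\log^2n$ in Theorem~\ref{thm:high} is necessary. In view of Remark~\ref{rem:lift}, it would also be interesting to obtain that bound with two coupling constraints and a box as the uncertainty set.

\end{document}
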